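\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Cant}{\mathfrak{C}}
\newcommand{\swap}[2]{{(#1\;\;#2)}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{{\normalfont\theenumi}}

\title{A short proof of the presentation of Brin's groups~$nV$\\
  by transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Quick proved that Brin's higher-dimensional Thompson group~$nV$ is
  presented by its transpositions, subject to Coxeter-like relations
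  and relations that split a transposition in two.  We give a short
  proof directly from the definition of~$nV$.  It rests on one
  identity, which compares an element with a pair of half-size copies
  of itself.  We also give a short proof of Quick's theorem on finite
  presentations, and reduce the number of relations from a quadratic
  function of~$n$ to~$14$.
\end{abstract}

\paragraph{Keywords:} Brin--Thompson groups, presentations,
transpositions, central extensions

\paragraph{MSC Classification:} 20F05, 20F65, 20E32

\section{Introduction}

Thompson's group~$V$ is a finitely presented infinite simple group of
homeomorphisms of Cantor space~\cite{CFP}.  Like a finite symmetric
group, it is generated by transpositions, which in this setting
exchange two basic open sets.  Bleak and Quick~\cite{BQ} showed that
the likeness extends to relations.  To present~$V$ it suffices to take
relations modelled on those of a symmetric group, together with
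relations that express a transposition as the product of its two
halves.

Brin~\cite{Brin04} defined groups~$nV$ that act in a similar way on
the $n$th power of Cantor space, with $1V = V$.  For $n \geq 2$ they
contain baker's maps, which cut a box along one coordinate and
reassemble it along another, and these obstruct many arguments that
work for~$V$.  Brin presented~$2V$ in~\cite{Brin05} and proved
in~\cite{Brin10} that every~$nV$ is generated by transpositions.
Hennig and Matucci~\cite{HM} then gave presentations for all~$n$.
Quick~\cite{Quick} extended the presentation by transpositions
to~$nV$.  His proof constructs words that represent baker's maps,
develops a calculus for them, and verifies the eighteen families of
relations of Hennig and Matucci; it therefore depends on their theorem
that these relations define~$nV$.  By a long induction he goes on to
obtain a presentation with $3$~generators and $2n^{2}+3n+11$
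relations.

This article gives short proofs of both results.  Baker's maps play no
part in them, and neither does any earlier presentation of a Thompson
group or the simplicity of~$nV$.

\subsection{Notation}

Maps act on the right and $g^{h} = h^{-1}gh$.  Fix $n \geq 1$, let
$\Cant = \{0,1\}^{\mathbb{N}}$ and put $\Gamma = \Cant^{n}$.  An
\emph{address} is an $n$-tuple of finite binary words.  The addresses
form a monoid~$\Omega$ under coordinatewise concatenation, with
identity~$\varepsilon$.  A \emph{letter} is an address $0_{d}$
or~$1_{d}$, having the indicated symbol in coordinate~$d$ and all other
coordinates empty.  We write $X$ for the set of the $2n$~letters,
and~$\bar{x}$ for the other letter in the same coordinate as~$x$.  The
monoid~$\Omega$ is generated by~$X$, subject only to the commutation
of letters in different coordinates.  Two addresses have the same
\emph{shape} if their corresponding coordinates have equal lengths.
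The set of addresses with every coordinate of length~$m$ is
denoted by~$\Omega_{m}$.

The \emph{box} of an address~$\alpha$ is $\alpha\Gamma = \{\alpha w
\mid w \in \Gamma\}$.  We write $\alpha \perp \beta$, and call
$\alpha$ and~$\beta$ \emph{incomparable}, if their boxes are disjoint;
equivalently, in some coordinate neither word is a prefix of the
other.  A \emph{partition} is a finite set of addresses whose boxes
partition~$\Gamma$.  A map~$g$ \emph{carries} $\alpha$ to~$\beta$ if
$(\alpha w)g = \beta w$ for all $w \in \Gamma$.  This
determines~$\beta$, and $g$ then carries $\alpha\eta$ to~$\beta\eta$
for every address~$\eta$.  The group~$nV$ consists of the
homeomorphisms of~$\Gamma$ that carry the members of some partition to
the members of another.

For $\alpha \perp \beta$, the \emph{transposition}
$\swap{\alpha}{\beta} \in nV$ carries $\alpha$ to~$\beta$ and $\beta$
to~$\alpha$, and fixes every point outside their boxes.  As
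in~\cite{Quick}, we put
\[
  \gamma \bullet \swap{\alpha}{\beta} =
  \begin{cases}
    \beta\eta  & \text{if $\gamma = \alpha\eta$,} \\
    \alpha\eta & \text{if $\gamma = \beta\eta$,} \\
    \gamma     & \text{if $\gamma \perp \alpha$ and $\gamma \perp \beta$,}
  \end{cases}
\]
and leave the expression undefined in all other cases.

\subsection{Statement of results}

The main theorem is \cite[Theorem~1.1]{Quick} for $n \geq 2$ and
\cite[Theorem~1.1]{BQ} for $n = 1$.

\begin{thm}
  \label{thm:inf}
  The group~$nV$ is presented by the symbols $\swap{\alpha}{\beta}$,
  one for each ordered pair of incomparable addresses, subject to
  \begin{align}
    \swap{\alpha}{\beta}^{2} &= 1, \label{rel:order} \\
    \swap{\alpha}{\beta}^{\swap{\gamma}{\delta}} &=
    \swap{\alpha\bullet\swap{\gamma}{\delta}}{\beta\bullet\swap{\gamma}{\delta}},
    \label{rel:conj} \\
    \swap{\alpha}{\beta} &= \swap{\alpha0_{d}}{\beta0_{d}} \,
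    \swap{\alpha1_{d}}{\beta1_{d}}, \label{rel:split}
  \end{align}
  where \eqref{rel:conj} is imposed whenever its right-hand side is
  defined, and \eqref{rel:split} for $1 \leq d \leq n$.
\end{thm}

The proof occupies Section~\ref{sec:inf}.  Let $D(g)$ be the element
that acts as a copy of~$g$ on each half of~$\Gamma$.  We show that $g$
and~$D(g)$ differ only by explicit permutations of boxes of equal
shape, and that this follows from the relations.  The kernel of the
map from the presented group to~$nV$ is central, and the comparison
with~$D(g)$ yields an equation $h = h^{2}$ that kills it.  The same
equation kills the cokernel.

In Section~\ref{sec:fin} we deduce the following.

\begin{thm}
  \label{thm:fin}
  The group~$nV$ has a presentation with three generators and
  \begin{enumerate}
  \item $2n^{2}+n+12$ relations, and also one with three generators and
  \item $14$ relations.
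  \end{enumerate}
\end{thm}

\begin{cor}
  \label{cor:two}
  The group~$nV$ has a presentation with two generators and
  $16$~relations.
\end{cor}

Since redundant relations may be added, part~(i) already implies
\cite[Theorem~1.2]{Quick}, and the corollary implies
\cite[Corollary~1.3]{Quick}.  The corollary also answers Quick's
question whether two generators and a number of relations at most
linear in~$n$ suffice.  The lengths of our relations do depend on~$n$.

\paragraph{Remarks:} Brin~\cite{Brin10} observed that a baker's
map~$g$ agrees with~$D(g)$ modulo transpositions, and used this in a
cancellation argument.  Quick lifted that formula to the presented
group.  These are the closest precedents for Lemma~\ref{lem:double},
which treats every element at once.  The comparison of~$D$ with the
identity map is also analogous to Cuntz's proof that the $K$-theory of
the algebra~$\mathcal{O}_{2}$ vanishes~\cite{Cuntz}, and the proof
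that the kernel is central follows the pattern familiar from Steinberg
groups~\cite[\S5]{Milnor}.  Li~\cite{Li} has proved that $nV$ is
acyclic, and Khanh~\cite{Khanh} has used homological methods to prove
a counterpart of Theorem~\ref{thm:inf} for the binary Leavitt algebra
over~$\mathbb{F}_{2}$.  We use neither result.

The design of the presentation in Theorem~\ref{thm:fin}(i), with a
symmetric group and one further generator that encodes all the
letters, is Quick's.  In place of his induction on weights we use an
induction on word length with a spare index, in the spirit of the
finite presentation of Steinberg groups by Krsti\'{c} and
McCool~\cite{KM}.

\section{The infinite presentation}
\label{sec:inf}

Let $G_{\infty}$ be the group with the presentation in
Theorem~\ref{thm:inf}.  The relations are true of the transpositions
in~$nV$, so there is a natural homomorphism $\phi \colon G_{\infty}
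\to nV$.  We say that $g \in G_{\infty}$ carries $\alpha$ to~$\beta$
if $g\phi$ does.  Relation~\eqref{rel:conj} shows that
$\swap{\alpha}{\beta} = \swap{\beta}{\alpha}$, and that two generators
commute if their four entries are pairwise incomparable.  Repeated use
of~\eqref{rel:split} gives, for every~$m$, a product of commuting
factors
\begin{equation}
  \swap{\alpha}{\beta} = \prod_{\eta \in \Omega_{m}}
  \swap{\alpha\eta}{\beta\eta}.
  \label{eq:refine}
\end{equation}

For an address~$\delta$, the assignment $\swap{\alpha}{\beta} \mapsto
\swap{\delta\alpha}{\delta\beta}$ preserves the relations, and so
defines an endomorphism $g \mapsto \delta.g$ of~$G_{\infty}$.  For $g
\in nV$, let $\delta.g$ be the map $\delta w \mapsto \delta(wg)$,
extended by the identity.  These operations commute with~$\phi$, and
$\gamma.(\delta.g) = (\gamma\delta).g$.  If $\alpha \perp \beta$, then
\begin{equation}
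  (\alpha.g)^{\swap{\alpha}{\beta}} = \beta.g
  \qquad\text{and}\qquad
  [\alpha.g,\,\beta.h] = 1.
  \label{eq:prefix}
\end{equation}
This is clear in~$nV$.  In~$G_{\infty}$ it is enough to check it when
$g$ and~$h$ are generators, and there it is an instance
of~\eqref{rel:conj}.

Finally, let $t_{1}$, \dots,~$t_{k}$ be generators, and let $\ell$
bound the lengths of the coordinates of their entries.  An address
whose coordinates have length at least~$\ell$ either extends or is
incomparable with each entry, and applying~$t_{i}$ shortens a
coordinate by at most~$\ell$.  Hence $\gamma \bullet t_{1} \bullet
\dots \bullet t_{k}$ is defined whenever every coordinate of~$\gamma$
has length at least~$k\ell$.

\begin{lemma}
  \label{lem:central}
  If $g \in G_{\infty}$ carries incomparable addresses
  $\alpha$,~$\beta$ to $\alpha'$,~$\beta'$ respectively, then
  $\swap{\alpha}{\beta}^{g} = \swap{\alpha'}{\beta'}$.  In particular,
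  $\ker\phi$ is central in~$G_{\infty}$.
\end{lemma}

\begin{proof}
  Write $g = t_{1}\cdots t_{k}$ and take $m$ large.  For $\eta \in
  \Omega_{m}$ the address $\alpha\eta \bullet t_{1} \bullet \dots
  \bullet t_{k}$ is defined.  Since $g$ carries $\alpha\eta$ to it, it
  equals~$\alpha'\eta$.  The same holds for~$\beta$, so $k$
  applications of~\eqref{rel:conj} give
  $\swap{\alpha\eta}{\beta\eta}^{g} = \swap{\alpha'\eta}{\beta'\eta}$.
  Now multiply over~$\eta$ and use~\eqref{eq:refine}.
\end{proof}

Let $L \leq G_{\infty}$ be generated by those $\swap{\alpha}{\beta}$
in which $\alpha$ and~$\beta$ have the same shape.  Note that
$\delta.L \leq L$ for every~$\delta$.

\begin{lemma}
  \label{lem:L}
  The map~$\phi$ is injective on~$L$.  The image~$L\phi$ contains
  every element of~$nV$ that carries each member of some partition to
  an address of the same shape.
\end{lemma}

\begin{proof}
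  Let $S_{m}$ be generated by the $\swap{\alpha}{\beta}$ with
  $\alpha,\beta \in \Omega_{m}$.  By \eqref{rel:order}
  and~\eqref{rel:conj}, for any ordering of~$\Omega_{m}$ the adjacent
  transpositions generate~$S_{m}$ and satisfy the Coxeter relations.
  So $S_{m}$ is a quotient of $\Sym(\Omega_{m})$.  As $\phi$ maps it
  onto the natural copy of $\Sym(\Omega_{m})$ in~$nV$, it is injective
  on~$S_{m}$.  By~\eqref{rel:split}, each generator of~$L$ lies
  in~$S_{m}$ for all large~$m$, which proves the first claim.  An
  element as in the second claim permutes~$\Omega_{m}$ for large~$m$,
  so it lies in~$S_{m}\phi$.
\end{proof}

Write $\zero = 0_{1}$ and $\one = 1_{1}$.  By~\eqref{eq:prefix}, the
formula
\[
  D(g) = (\zero.g)\,(\one.g)
\]
defines an endomorphism both of~$G_{\infty}$ and of~$nV$.  Let $P$ be
a partition.  As $\alpha$ ranges over~$P$ and $x$
over~$\{\zero,\one\}$, the addresses~$\alpha x$ form a partition, and
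so do the addresses~$x\alpha$.  Since $\alpha x$ and~$x\alpha$ have
the same shape, Lemma~\ref{lem:L} provides a unique $r_{P} \in L$ such
that
\[
  \text{$r_{P}$ carries $\alpha x$ to $x\alpha$}
  \qquad (\alpha \in P,\ x \in \{\zero,\one\}).
\]
We also write $r_{P}$ for its image in~$nV$.

\begin{lemma}
  \label{lem:double}
  Let $g$ belong to~$nV$ or to~$G_{\infty}$.  There are partitions $P$
  and~$Q$ such that $g$ carries the members of~$P$ to those of~$Q$ and
  \begin{equation}
    g\,r_{Q} = r_{P}\,D(g).
    \label{eq:double}
  \end{equation}
\end{lemma}

\begin{proof}
  In~$nV$ any $P$ and~$Q$ that define~$g$ will do: if $g$ carries
  $\alpha \in P$ to~$\alpha'$, then both sides carry $\alpha x$
  to~$x\alpha'$.

  In~$G_{\infty}$, consider first a generator $t =
  \swap{\alpha}{\beta}$.  Let $P$ be any partition such that $\gamma
  \bullet t$ is defined for all $\gamma \in P$, and put $Q = P \bullet
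  t$.  Then
  \[
    P = \alpha P' \cup \beta P'' \cup C
    \qquad\text{and}\qquad
    Q = \beta P' \cup \alpha P'' \cup C,
  \]
  where $P'$,~$P''$ and $R = \{\alpha,\beta\} \cup C$ are partitions.
  Put $u = (\alpha.r_{P'})(\beta.r_{P''})$, so that $u^{t} =
  (\beta.r_{P'})(\alpha.r_{P''})$ by~\eqref{eq:prefix}.  We claim that
  \[
    r_{P} = u\,r_{R} \qquad\text{and}\qquad r_{Q} = u^{t}\,r_{R}.
  \]
  All the elements here lie in~$L$, so it suffices to check this
  in~$nV$.  For $\eta \in P'$, the product~$ur_{R}$ carries
  $\alpha\eta x$ first to~$\alpha x\eta$ and then to~$x\alpha\eta$, as
  required.  The members of~$\beta P''$ behave in the same way, and
  $u$ fixes the boxes in~$C$ pointwise.  This proves the first
  equation, and the second is the same statement with $P'$ and~$P''$
  exchanged.  Next, \eqref{rel:split} and Lemma~\ref{lem:central} give
  \[
    t^{r_{R}} = \bigl( \swap{\alpha\zero}{\beta\zero}\,
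    \swap{\alpha\one}{\beta\one} \bigr)^{r_{R}}
    = \swap{\zero\alpha}{\zero\beta}\,\swap{\one\alpha}{\one\beta}
    = D(t).
  \]
  Therefore $t\,r_{Q} = u\,t\,r_{R} = u\,r_{R}\,D(t) = r_{P}\,D(t)$.

  For a general $g = t_{1}\cdots t_{k}$, let $P_{0} = \Omega_{m}$ with
  $m$ so large that all the partitions $P_{i} = P_{i-1} \bullet t_{i}$
  are defined.  The equations $t_{i}\,r_{P_{i}} =
  r_{P_{i-1}}\,D(t_{i})$ combine to give~\eqref{eq:double} with $P =
  P_{0}$ and $Q = P_{k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
  Let $g$ belong to $G_{\infty}$ or~$nV$, and put $h = \zero.g$.  Then
  \begin{equation}
    D(g) = h\,(\one.g) \qquad\text{and}\qquad
    D(h) = (\zero\zero.g)\,(\one\zero.g).
    \label{eq:swindle}
  \end{equation}
  Since $\zero \perp \one$, \ $\one \perp \zero\zero$ and $\zero \perp
  \one\zero$, Equation~\eqref{eq:prefix} shows that each of the four
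  factors in~\eqref{eq:swindle} is conjugate to~$h$ by a product of
  transpositions.

  \emph{The map~$\phi$ is injective.}  If $g \in \ker\phi$, then $P =
  Q$ in Lemma~\ref{lem:double} and $g$ is central, so $D(g) =
  g^{r_{P}} = g$.  The element~$h$ also lies in~$\ker\phi$, so it too
  is central and fixed by~$D$.  Thus \eqref{eq:swindle} reads $g =
  h^{2}$ and $h = h^{2}$, and hence $g = 1$.

  \emph{The map~$\phi$ is surjective.}  Its image~$N$ is normal
  in~$nV$.  Indeed, given $g \in nV$, take $m$ in~\eqref{eq:refine} so
  large that $g$ carries every entry on the right to an address; then
  $g$ conjugates each factor to a transposition.  Since $N$ contains
  every~$r_{P}$, Lemma~\ref{lem:double} shows that every element
  of~$nV$ is congruent modulo~$N$ to its image under~$D$.  Thus
  \eqref{eq:swindle} reads $g \equiv h^{2}$ and $h \equiv h^{2}$
  modulo~$N$, and hence $g \in N$.
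\end{proof}

\section{Finite presentations}
\label{sec:fin}

We need one outside result, and only in order to count relations:
every finite symmetric group has a presentation with two generators
and eight relations.  This is part of \cite[Theorem~A]{GKKL}; see
\cite{Huxford} for corrections to its proof.

Put $s = 2n^{2}+n$, and let $\Delta = \Omega_{m}$, where $m$ is chosen
so that $|\Delta| \geq (s+1)(3n+2)$.  In particular $|\Delta| \geq
20$, which leaves room for all the choices of indices made below.
Select $3n+2$ distinct members of~$\Delta$, named
\[
  i_{x} \ \ (x \in X), \qquad j_{1},\dots,j_{n}, \qquad k_{0}, \qquad l_{0}.
\]
Call this set~$A$, put $J = A \setminus \{k_{0},l_{0}\}$, and write
$j_{x} = j_{d}$ when $x$ is a letter in coordinate~$d$.

The group~$G$ has generators $a$,~$b$ and~$c$.  The first two will
generate $\Sym(\Delta)$, and a permutation of~$\Delta$ stands for a
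word in them.  The third will be the product of the disjoint
transpositions $\swap{i_{x}}{j_{x}x}$.  For $x \in X$ and distinct
$k,j \in \Delta$, put
\[
  t_{kj}(x) = \swap{k_{0}}{i_{x}}^{c\sigma},
\]
where $\sigma$ is a chosen permutation with $k_{0}\sigma = k$ and
$j_{x}\sigma = j$, taken from $\Sym(A)$ if $k,j \in A$.  The relations
of~$G$ are as follows.  In R5 and~R6, the indices $j$,~$k$,~$l$ are
three fixed distinct members of~$A$.
\begin{itemize}
\item[R1.] Eight relations in $a$ and~$b$ that define $\Sym(\Delta)$.
\item[R2.] $c$ commutes with each of two generators of $\Sym(\Delta
  \setminus J)$.
\item[R3.] $[c,c^{\rho}] = 1$, for one permutation~$\rho$ with $J\rho
  \cap J = \emptyset$.
\item[R4.] For each $x \in X$, the element $\swap{k_{0}}{i_{x}}^{c}$
  commutes with a chosen cycle~$q_{x}$ whose support is $A \setminus
  \{k_{0},j_{x}\}$.
\item[R5.] $t_{kl}(x)^{t_{lj}(y)} = t_{kl}(y)^{t_{lj}(x)}$, for each
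  unordered pair of letters $x$,~$y$ in different coordinates.
\item[R6.] $\swap{l}{j} = t_{kj}(0_{d})^{t_{kl}(0_{d})} \;
  t_{kj}(1_{d})^{t_{kl}(1_{d})}$, for $1 \leq d \leq n$.
\item[R7.] $c = \prod_{x \in X} t_{i_{x}j_{x}}(x)$, with the factors
  in some fixed order.
\end{itemize}
Their number is $8+2+1+2n+2n(n-1)+n+1 = 2n^{2}+n+12$.  When $a$,~$b$
and~$c$ take their intended values in~$nV$, the word $t_{kj}(x)$
becomes $\swap{k}{jx}$.  Then R5 says that $\swap{k}{jyx} =
\swap{k}{jxy}$, R6 is an instance of~\eqref{rel:split}, and the other
relations are clear.  So there is a homomorphism $\theta \colon G \to
nV$.

We shall build all the generators of~$G_{\infty}$ inside~$G$.  Each of
the next four lemmas uses only the relations named in it.  Put $W =
\langle c, \Sym(A) \rangle$.

\begin{lemma}[R1--R3]
  \label{lem:W}
  Let $\sigma,\tau \in \Sym(\Delta)$.  Then $W^{\sigma}$ commutes with
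  $\Sym(\Delta \setminus A\sigma)$, and it commutes with~$W^{\tau}$ if
  $A\sigma \cap A\tau = \emptyset$.
\end{lemma}

\begin{proof}
  The first claim follows from~R2.  For the second, it remains to show
  that $[c^{\sigma},c^{\tau}] = 1$.  Choose a permutation~$\pi$ such
  that, on~$J$, \ $\pi$ agrees with~$\sigma$ and $\rho\pi$ agrees
  with~$\tau$.  By~R2, $c^{\pi} = c^{\sigma}$ and $c^{\rho\pi} =
  c^{\tau}$.  Now conjugate R3 by~$\pi$.
\end{proof}

\begin{lemma}[R1--R4]
  \label{lem:letters}
  For distinct $i,j,k,l \in \Delta$, letters $x$,~$y$ and $\sigma \in
  \Sym(\Delta)$:
  \begin{enumerate}
  \item $t_{kj}(x)^{\sigma} = t_{k\sigma,j\sigma}(x)$;
  \item $t_{kj}(x) = \swap{k}{l}^{t_{lj}(x)}$, and in particular
    $t_{kj}(x)^{2} = 1$;
  \item $t_{kj}(x)$ commutes with $t_{lj}(\bar{x})$ and with
    $t_{li}(y)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By R2 and~R4, the element $\swap{k_{0}}{i_{x}}^{c}$ commutes with
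  $\Sym(\Delta \setminus (J \cup \{k_{0}\}))$ and with~$q_{x}$.  These
  generate $\Sym(\Delta \setminus \{k_{0},j_{x}\})$, and (i)~follows.

  For~(ii) and the first claim in~(iii), we may now assume that
  $(k,l,j) = (k_{0},l_{0},j_{x})$.  Since $c$ commutes with
  $\swap{k}{l}$, we have $t_{kj}(x) = \swap{k}{i_{x}}^{c}$ and
  $t_{lj}(x) = \swap{l}{i_{x}}^{c}$, and likewise for~$\bar{x}$.  The
  claims are then the conjugates by~$c$ of the equations
  $\swap{k}{i_{x}} = \swap{k}{l}^{\swap{l}{i_{x}}}$ and
  $[\swap{k}{i_{x}},\swap{l}{i_{\bar{x}}}] = 1$ in $\Sym(\Delta)$.

  For the last claim, choose disjoint sets $A\sigma \supseteq \{k,j\}$
  and $A\tau \supseteq \{l,i\}$.  By~(i), $t_{kj}(x) \in W^{\sigma}$
  and $t_{li}(y) \in W^{\tau}$, so Lemma~\ref{lem:W} applies.
\end{proof}

For $B \subseteq \Delta$, let $G_{B}$ be generated by all
$\swap{k}{j}$ and $t_{kj}(x)$ with $k,j \in B$.  By
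Lemma~\ref{lem:letters}, $G_{B}$ and~$G_{B'}$ commute when $B \cap B'
= \emptyset$.  We next construct the elements that represent
$\swap{k}{ju}$ for an arbitrary address~$u$.

\begin{lemma}[R1--R5]
  \label{lem:words}
  The notation $t_{kj}(u)$ extends to all $u \in \Omega$, with
  $t_{kj}(\varepsilon) = \swap{k}{j}$ and $t_{kj}(u)^{2} = 1$, in such
  a way that for distinct $i,j,k,l \in \Delta$:
  \begin{enumerate}
  \item $t_{kj}(u)^{\sigma} = t_{k\sigma,j\sigma}(u)$ for $\sigma \in
    \Sym(\Delta)$, and $t_{kj}(u) \in G_{\{j,k,l\}}$;
  \item $t_{kl}(v)^{t_{lj}(u)} = t_{kj}(uv)$;
  \item $t_{kj}(u)$ commutes with $t_{li}(v)$, and it commutes with
    $t_{lj}(v)$ if $u \perp v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  At first let $u$ and~$v$ be words in the free monoid on~$X$.  We
  prove~(i) by induction on length while defining
  \[
    t_{kj}(xu) = t_{kl}(u)^{t_{lj}(x)} \qquad (l \neq j,k).
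  \]
  For empty~$u$ this agrees with Lemma~\ref{lem:letters}(ii).  Let
  $l'$ be a second choice for~$l$.  By~(i) for~$u$, the element
  $t_{kl}(u)$ lies in some~$G_{B}$ with $j,l' \notin B$, so it commutes
  with $t_{l'j}(x) = \swap{l'}{l}^{t_{lj}(x)}$.  Hence
  $t_{kl}(u)^{t_{lj}(x)}$ commutes with $\swap{l'}{l}$.  But
  conjugation by $\swap{l'}{l}$ replaces $l$ by~$l'$ in this
  expression.  So the definition does not depend on~$l$, and (i)~follows
  for~$xu$.  Each $t_{kj}(u)$ is conjugate to a transposition
  of~$\Delta$, so has trivial square.  The first claim in~(iii) follows
  from~(i), because the two elements lie in subgroups~$G_{B}$ with
  disjoint index sets.

  We prove~(ii) by induction on the length of~$u$, the empty word
  being covered by~(i).  Since $t_{lj}(xu) =
  t_{ij}(x)\,t_{li}(u)\,t_{ij}(x)$, and $t_{ij}(x)$ commutes with
  $t_{kl}(v)$,
  \[
    t_{kl}(v)^{t_{lj}(xu)} = t_{kl}(v)^{t_{li}(u)\,t_{ij}(x)}
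    = t_{ki}(uv)^{t_{ij}(x)} = t_{kj}(xuv).
  \]
  By R5 and~(i), $t_{kj}(xy) = t_{kj}(yx)$ for all $k \neq j$ when $x$
  and~$y$ are in different coordinates.  Then (ii)~gives $t_{kj}(uxyv)
  = t_{kj}(uyxv)$.  So $t_{kj}(u)$ depends only on the address
  that~$u$ represents.

  Finally, if $u \perp v$, write $u = \eta xu'$ and $v =
  \eta\bar{x}v'$ with $x \in X$.  Choose distinct $e,f \in \Delta
  \setminus \{i,j,k,l\}$.  The elements $t_{ke}(u')$ and $t_{lf}(v')$
  commute.  Conjugate them by $t_{ei}(x)\,t_{fi}(\bar{x})$, whose
  factors commute by Lemma~\ref{lem:letters}(iii).  By~(ii) and the
  first claim in~(iii), the results are $t_{ki}(xu')$ and
  $t_{li}(\bar{x}v')$.  A further conjugation by $t_{ij}(\eta)$ gives
  $t_{kj}(u)$ and $t_{lj}(v)$, which therefore commute.
\end{proof}

Call an address \emph{long} if it has the form $\alpha = ju$ with $j
\in \Delta$, and call $j$ its \emph{root}.  For $k \in \Delta
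\setminus \{j\}$ write $t_{k}(\alpha) = t_{kj}(u)$.  For incomparable
long addresses $\alpha$ and~$\beta$, and $k \in \Delta$ different from
their roots, put
\[
  \swap{\alpha}{\beta}_{k} = t_{k}(\beta)^{t_{k}(\alpha)}.
\]

\begin{lemma}[R1--R5]
  \label{lem:long}
  The element $\swap{\alpha}{\beta} = \swap{\alpha}{\beta}_{k}$ does
  not depend on~$k$.  These elements satisfy \eqref{rel:order}
  and~\eqref{rel:conj} for long addresses, and $\swap{k}{ju} =
  t_{kj}(u)$.
\end{lemma}

\begin{proof}
  Let $\zeta$ be long, and let $l \in \Delta$ differ from~$k$ and from
  the roots of $\alpha$,~$\beta$ and~$\zeta$.  Lemma~\ref{lem:words}
  says that
  \[
    t_{l}(\zeta)^{t_{k}(\alpha)} = t_{l}\bigl(\zeta \bullet
    \swap{k}{\alpha}\bigr)
  \]
  whenever the right-hand side is defined: use~(ii) if $\zeta$ extends
  $k$ or~$\alpha$, and (iii)~if it is incomparable with both.  Now the
  sequence $\swap{k}{\alpha}$, $\swap{k}{\beta}$, $\swap{k}{\alpha}$
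  acts under~$\bullet$ by
  \[
    \alpha v \mapsto kv \mapsto \beta v \mapsto \beta v, \qquad
    \beta v \mapsto \beta v \mapsto kv \mapsto \alpha v, \qquad
    kv \mapsto \alpha v \mapsto \alpha v \mapsto kv,
  \]
  and it fixes every address incomparable with $\alpha$,~$\beta$
  and~$k$.  So whenever $\zeta \bullet \swap{\alpha}{\beta}$ is
  defined,
  \begin{equation}
    t_{l}(\zeta)^{\swap{\alpha}{\beta}_{k}} = t_{l}\bigl(\zeta \bullet
    \swap{\alpha}{\beta}\bigr).
    \label{eq:act}
  \end{equation}
  Taking $\zeta = k$ shows that $\swap{\alpha}{\beta}_{k}$ commutes
  with $\swap{l}{k}$.  As $\swap{l}{k}$ conjugates it to
  $\swap{\alpha}{\beta}_{l}$, it does not depend on~$k$.
  Relation~\eqref{rel:order} is clear.  For~\eqref{rel:conj}, choose
  distinct $k$ and~$l$ avoiding all four roots, and conjugate
  $t_{l}(\beta)^{t_{l}(\alpha)}$ by $\swap{\gamma}{\delta}_{k}$
  using~\eqref{eq:act}.  Lastly, $\swap{k}{ju}_{l} =
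  t_{lj}(u)^{\swap{l}{k}} = t_{kj}(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}(i)]
  Relation~R6 now reads $\swap{l}{j} =
  \swap{l0_{d}}{j0_{d}}\,\swap{l1_{d}}{j1_{d}}$.  Given long $\alpha
  \perp \beta$, conjugate it by a permutation so that $l$ and~$j$
  avoid their roots, and then by $\swap{l}{\alpha}\,\swap{j}{\beta}$.
  This gives~\eqref{rel:split} for long addresses.

  For arbitrary $\alpha \perp \beta$, define $\swap{\alpha}{\beta} =
  \prod_{\eta \in \Delta} \swap{\alpha\eta}{\beta\eta}$.
  By~\eqref{rel:split} for long addresses, this extends the previous
  definition, and $\Delta$ may be replaced by any~$\Omega_{m'}$ with
  $m' \geq m$.  The factors commute, so \eqref{rel:order} holds.
  Relation~\eqref{rel:split} holds because the addresses~$x\eta$, for
  $x \in \{0_{d},1_{d}\}$ and $\eta \in \Delta$, form the same set as
  the addresses~$\eta x$.  For~\eqref{rel:conj}, expand
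  $\swap{\gamma}{\delta}$ as a word in symbols with long entries and
  repeat the proof of Lemma~\ref{lem:central}; for large~$m'$ it
  involves only long addresses.

  We thus have a homomorphism $\psi \colon G_{\infty} \to G$.  Its
  image contains $\Sym(\Delta)$, and contains~$c$ by~R7, so $\psi$ is
  onto.  All our defining formulae are true of the transpositions
  in~$nV$, so $\psi\theta = \phi$.  Since $\phi$ is an isomorphism by
  Theorem~\ref{thm:inf}, so is~$\theta$.
\end{proof}

To pass to a bounded number of relations, we move the relators R4--R6
to disjoint parts of~$\Delta$ and multiply them together.

\begin{proof}[Proof of Theorem~\ref{thm:fin}(ii)]
  Write R4--R6 as $z_{1} = \dots = z_{s} = 1$, where for $d \leq n$
  the word~$z_{d}$ is $\swap{l}{j}^{-1}$ times the right-hand side
  of~R6.  Each~$z_{p}$ is a word in $c$ and~$\Sym(A)$.  Choose
  permutations $\sigma_{0}$, \dots,~$\sigma_{s}$ for which the
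  sets~$A\sigma_{p}$ are pairwise disjoint.  Let $\widetilde{G}$ have
  generators $a$,~$b$,~$c$ and the $14$ relations R1, R2, R3, R7,
  \[
    z_{1} = 1 \qquad\text{and}\qquad
    z_{1}^{\sigma_{1}} z_{2}^{\sigma_{2}} \cdots z_{s}^{\sigma_{s}} = 1.
  \]
  It suffices to prove that R4--R6 hold in~$\widetilde{G}$.

  The element $z_{p}^{\sigma_{p}}$ lies in~$W^{\sigma_{p}}$, and by
  the last relation it also lies in the subgroup generated by
  the~$W^{\sigma_{p'}}$ with $p' \neq 0,p$.  By Lemma~\ref{lem:W} it
  commutes with $c^{\sigma_{0}}$, with $\Sym(\Delta \setminus
  A\sigma_{p})$ and with $\Sym(A\sigma_{p} \cup A\sigma_{0})$.  These
  generate~$\widetilde{G}$, so every~$z_{p}$ is central.  By part~(i),
  the natural map $\widetilde{G} \to nV$ therefore has central kernel.
  We deduce:
  \begin{quote}
    $(\ast)$ \ If $g \in W$ fixes the boxes of two distinct $k,k' \in
    A$ pointwise, then $g$ commutes with $\swap{k}{k'}$.
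  \end{quote}
  Indeed, take distinct $e,e' \in \Delta \setminus A$ and put $\sigma
  = \swap{k}{e}\,\swap{k'}{e'}$.  The images of $g$ and~$\sigma$
  in~$nV$ commute, so $g^{\sigma}$ differs from~$g$ by a central
  element.  As $g$ commutes with $\swap{e}{e'}$, its
  conjugate~$g^{\sigma}$ commutes with $\swap{k}{k'}$, and hence so
  does~$g$.

  Applying~$(\ast)$ to $cq_{x}c^{-1}$ and the pair $k_{0}$,~$i_{x}$
  gives~R4.  By Lemma~\ref{lem:letters}(ii), the two sides of~R5 are
  then the conjugates of $\swap{k}{j}$ by
  \[
    g_{1} = t_{jl}(x)\,t_{lj}(y) \qquad\text{and}\qquad
    g_{2} = t_{jl}(y)\,t_{lj}(x).
  \]
  Both lie in~$W$ and carry $k$ to~$k$ and $j$ to $jxy = jyx$.
  Applying~$(\ast)$ to $g_{1}g_{2}^{-1}$ gives~R5.

  Lemma~\ref{lem:long} is now available.  Conjugating the central
  element~$z_{d}$ as in the proof of part~(i), we obtain
  \[
    \swap{\alpha0_{d}}{\beta0_{d}}\,\swap{\alpha1_{d}}{\beta1_{d}}
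    = \swap{\alpha}{\beta}\,z_{d}
  \]
  for all long $\alpha \perp \beta$.  For $2 \leq d \leq n$, consider
  the product of the four commuting elements $\swap{\alpha xy}{\beta
    xy}$ with $x \in \{0_{1},1_{1}\}$ and $y \in \{0_{d},1_{d}\}$, and
  recall that $z_{1} = 1$.  Multiplying over~$y$ first gives
  $\swap{\alpha}{\beta}\,z_{d}^{2}$, while multiplying over~$x$ first
  gives $\swap{\alpha}{\beta}\,z_{d}$.  Hence $z_{d} = 1$, which
  is~R6.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
  We use the device of Bleak and Quick recorded in~\cite{Quick}.  Let
  $\sigma$ be a cycle through all of~$\Delta$ in which three members
  of $\Delta \setminus J$ are consecutive, and let $\tau$ be a
  $3$-cycle on these three.  As $|\Delta|$ is even, $\sigma$
  and~$\tau$ generate $\Sym(\Delta)$.  The involution~$c$ commutes
  with~$\tau$, so both are powers of~$c\tau$.  Thus $\sigma$
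  and~$c\tau$ generate~$nV$.  Adjoin them to the presentation
  of~$\widetilde{G}$ as new generators, at the cost of two defining
  relations, and eliminate $a$,~$b$ and~$c$ by Tietze transformations.
  This leaves $16$~relations.
\end{proof}

\end{document}
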